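\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{definition}{\begin{trivlist}\item[\hskip\labelsep{\it Definition:}]}{\end{trivlist}}
\newenvironment{example}{\begin{trivlist}\item[\hskip\labelsep{\it Example:}]}{\end{trivlist}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\veq}{\doteqdot}

\begin{document}

\title{A Level Set Proof of Displacement Convexity and Unicity for Spatially Coupled Scalar Recursions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
El-Khatib, Macris, Richardson and Urbanke proved that the potential functional of a spatially coupled scalar recursion is displacement convex, that its monotonic minimizers are the consistent fixed points of the recursion, and that under a strict gap condition and a support condition on the window these fixed points are translates of one another. We give a short, self-contained proof of all three statements under the original hypotheses. It rests on one formula, obtained from Tonelli's theorem, which expresses the potential through the level sets of the profiles and contains a free weight. One choice of the weight gives displacement convexity. Another makes a given fixed point minimize the integrand pointwise, which gives minimality and unicity. The formula also contains the rearrangement inequality. Its equality case shows that, under the hypotheses for unicity, every minimizer is monotonic, a question left open by those authors.
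\end{abstract}

\section{Introduction}

Spatial coupling lets message passing algorithms reach optimal thresholds in coding, compressive sensing and related problems. When the underlying system has a scalar state, the coupled system is described in the continuum limit by two density evolution (DE) equations for a pair of profiles $f,g$ on the real line. These are the stationarity conditions of a potential functional $\cW(f,g)$. Kudekar, Richardson and Urbanke \cite{KRU} related the existence of a solution joining the two extreme states to \emph{gap conditions} on the uncoupled system.

The functional $\cW$ need not be convex. El-Khatib, Macris, Richardson and Urbanke \cite{EMRU} showed that it is \emph{displacement convex} in the sense of McCann \cite{McCann}, that is, convex in the inverse functions of the profiles. Their main result has three parts, which we prove here in the same generality (the terms are defined in Section~\ref{sec:setup}).
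\begin{itemize}
\item Under the positive gap condition, $\cW$ is displacement convex (Proposition~\ref{prop:convex}; \cite[Prop.~V.1]{EMRU}).
\item A monotonic pair minimizes $\cW$ exactly when it is a consistent fixed point (Proposition~\ref{prop:min}; \cite[Prop.~VI.1]{EMRU}).
\item Under the strictly positive gap condition and the interval support condition, such a pair is unique up to translation (Proposition~\ref{prop:unique}; \cite[Prop.~VII.4]{EMRU}).
\end{itemize}

The proof in \cite{EMRU} splits $\cW$ into an affine term and a convex term. These may diverge separately, because the profiles may approach their limits arbitrarily slowly. The earlier papers \cite{EMU}, on regular LDPC codes, and \cite{ISIT}, on general scalar systems, impose a rate of decay. In \cite{EMRU} the results are first proved for truncated profiles and then extended by a series of limit lemmas. Minimality also requires modified update functions and a second order estimate along the interpolation. Unicity requires the second derivative of $\cW$ and an integration formula from \cite{KRU}. We know of no other proof in this generality.

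We avoid these steps by splitting $\cW$ into \emph{non-negative} terms, one for each pair of levels of $f$ and $g$. Tonelli's theorem then applies to arbitrary profiles, and everything reduces to the convexity of one function of a real variable. The splitting (Lemma~\ref{lem:rep}) depends on a weight $\theta$, and the freedom to adapt $\theta$ to a fixed point replaces all differentiation of $\cW$. Only textbook real analysis is used without proof.

Several ingredients are not new. Convexity in the inverse profile was found for one-component nonlocal energies by Alberti and Bellettini \cite{AB}, and Alberti \cite{Alberti} studied the increasing rearrangement and its equality case in that setting. Carlen, Carvalho, Esposito, Lebowitz and Marra \cite{CCELM} identified this structure with displacement convexity and treated a two-component model under moment conditions. They use the change of variables \eqref{eq:push} as we do. The kernel $V$, Lemma~\ref{lem:double}, and the plan of proving unicity by showing that the displacement is locally constant come from \cite{ISIT}, \cite{EMRU}. For the weight attached to a fixed point, identity \eqref{eq:rect} is a form of the integration formula of \cite{KRU}. Our weights were suggested by Lorentz's theorem on plane sets with given cross sections \cite{Lorentz}, which we do not need. Their use to certify minimality is a calibration argument; see \cite{CEF} for calibrations of other nonlocal functionals.

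Section~\ref{sec:setup} fixes the setting and Section~\ref{sec:rep} proves the level set formula. Section~\ref{sec:rearr} recovers the rearrangement and existence results of \cite{EMRU}. The three main propositions occupy Sections~\ref{sec:convex}, \ref{sec:min} and~\ref{sec:unique}. The appendix contains two complements on which they do not depend, including the monotonicity of all minimizers.

\section{Set Up and Variational Formulation}\label{sec:setup}

The \emph{update functions} $h_f,h_g:[0,1]\to[0,1]$ are non-decreasing, possibly discontinuous, and fix $0$ and $1$. For such a function $h$ we put $h(0-)=0$, $h(1+)=1$, and write $v\veq h(u)$ when $h(u-)\le v\le h(u+)$. We denote by $h^{-1}(v)$ any $u$ with $v\veq h(u)$. It is unique for all but countably many $v$.

The \emph{window} $w$ is a bounded even probability density on $\R$ with $C_w=\int_\R\dd z\,|z|w(z)<\infty$. A \emph{profile} is a measurable function $p:\R\to[0,1]$, and $p^w(x)=\int_\R\dd z\,w(z)p(x+z)$. A profile is \emph{interpolating} if it tends to $0$ at $-\infty$ and to $1$ at $+\infty$. We call it \emph{monotonic} if it is interpolating and non-decreasing. Lebesgue measure is written $|\cdot|$, and $r_+=\max(r,0)$.

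\begin{definition}
An interpolating pair $f,g$ is a \emph{consistent fixed point} (CFP) if, for all $x$,
\begin{equation}\label{eq:DE}
g(x)\veq h_g(f^w(x)),\qquad f(x)\veq h_f(g^w(x)).
\end{equation}
It is a \emph{fixed point} (FP) if these relations hold almost everywhere with $=$ in place of $\veq$.
\end{definition}

The window enters through its distribution function and the \emph{kernel} $V$,
\[
\Omega(x)=\int_{-\infty}^x\dd z\,w(z),\qquad V(x)=\int_\R\dd z\,w(z)(x-z)_+ .
\]
We have $V'=\Omega$, so $V$ is convex. Evenness gives $\Omega(-x)=1-\Omega(x)$ and $V(-x)=V(x)-x$. The \emph{interval support condition} says that, for some $W\in(0,\infty]$, the window is positive on $(-W,W)$ and vanishes outside $[-W,W]$.

\subsection{Potential function of the single system}

For $s,t\in[0,1]$ let
\[
\phi(s,t)=H_g(s)+H_f(t)-st,\qquad
H_g(s)=\int_0^s\dd u\,h_g^{-1}(u),\quad H_f(t)=\int_0^t\dd v\,h_f^{-1}(v).
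\]
The function $\phi(\cdot,t)$ is convex. Its slope $h_g^{-1}(s)-t$ is negative for $s<h_g(t-)$, positive for $s>h_g(t+)$, and zero in between. Hence
\begin{equation}\label{eq:argmin}
s\text{ minimizes }\phi(\cdot,t)\iff s\veq h_g(t).
\end{equation}

\begin{definition}
The \emph{positive gap condition} (PGC) means that $\phi\ge0$ and $\phi(1,1)=0$. The \emph{strictly positive gap condition} (SPGC) means that, in addition, $(0,0)$ and $(1,1)$ are the only zeros of $\phi$.
\end{definition}

The PGC and $C_w<\infty$ are the hypotheses under which \cite{EMRU} defines the potential functional. Both are assumed from now on.

\begin{example}
For the $(3,6)$-regular LDPC ensemble on the erasure channel at its MAP threshold, one has $h_f(u)=u^2$ and $h_g(v)=(1-(1-\mathtt{x}v)^5)/\mathtt{y}$, where $(\mathtt{x},\mathtt{y})$ is the non-trivial stable fixed point of the unscaled recursion. This and other systems satisfying the SPGC are described in \cite[Sec.~VIII]{EMRU}.
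\end{example}

\subsection{Potential functional of the coupled system}

The potential of an interpolating pair is
\begin{equation}\label{eq:Wdef}
\cW(f,g)=\lim_{M,N\to\infty}\int_{-M}^N\dd x\,\big[H_g(g(x))+H_f(f(x))-f^w(x)g(x)\big].
\end{equation}

\begin{lemma}\label{lem:double}
The limit exists in $[0,\infty]$, and
\begin{equation}\label{eq:double}
\cW(f,g)=\int_\R\dd x\int_\R\dd z\,w(z)\,\phi\big(g(x),f(x+z)\big).
\end{equation}
\end{lemma}

\begin{IEEEproof}
The inner integral in \eqref{eq:double} is non-negative. It equals the integrand of \eqref{eq:Wdef} plus $q^w(x)-q(x)$, where $q=H_f\circ f$. By Fubini's theorem and dominated convergence, with majorant $|z|w(z)$,
\[
\int_{-M}^N\dd x\,(q^w(x)-q(x))=\int_\R\dd z\,w(z)\int_0^z\dd y\,\big(q(y+N)-q(y-M)\big)
\longrightarrow H_f(1)\int_\R\dd z\,z\,w(z).
\]
The last integral is zero because $w$ is even.
\end{IEEEproof}

By \eqref{eq:double}, the whole setting is symmetric under the exchange of $(f,h_f)$ with $(g,h_g)$.

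\subsection{Inverse profiles}

For an interpolating profile $p$ and $u\in(0,1)$, define the position of level $u$ by
\[
X_p(u)=\int_\R\dd x\,\big(\one{x>0}-\one{p(x)>u}\big).
\]
The integrand has bounded support, and $X_p(u')-X_p(u)=|\{u<p\le u'\}|$ for $u<u'$. So $X_p$ is non-decreasing and right-continuous, and its Stieltjes measure on $(0,1)$ is the image of Lebesgue measure under $p$. In particular, for continuous $F\ge0$ with $F(0)=F(1)=0$,
\begin{equation}\label{eq:push}
\int_\R\dd x\,F(p(x))=\int_{(0,1)}\dd X_p(u)\,F(u).
\end{equation}

If $p$ is monotonic, $X_p$ is the usual inverse $p^{-1}(u)=\inf\{x:p(x)>u\}$. Conversely, every non-decreasing right-continuous function $(0,1)\to\R$ is the inverse of a monotonic profile, which is unique except for its values at jumps. The \emph{increasing rearrangement} $\bar p$ of an interpolating $p$ is the monotonic profile with inverse $X_p$. The \emph{displacement interpolant} $p_\lambda$ of monotonic profiles $p_0,p_1$ is the one with inverse $(1-\lambda)p_0^{-1}+\lambda p_1^{-1}$.

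To an interpolating pair $f,g$ we attach the function
\[
\Delta(u,v)=X_f(v)-X_g(u),\qquad (u,v)\in(0,1)^2 ,
\]
and we write $\Delta_\lambda$ when the pair is $f_\lambda,g_\lambda$. Double integrals without limits are over $(0,1)^2$.

\section{Level Set Representation}\label{sec:rep}

\begin{definition}
A \emph{weight} is a measurable function $\theta:(0,1)^2\to[0,1]$ such that $\int_0^1\dd u\,\theta(u,v)=h_f^{-1}(v)$ for almost every $v$. Its \emph{remainder} is
\[
A_\theta(s)=H_g(s)-\int_0^s\dd u\int_0^1\dd v\,(1-\theta(u,v)).
\]
\end{definition}

For every weight and all $s,t\in[0,1]$,
\begin{equation}\label{eq:rect}
\phi(s,t)=A_\theta(s)+\int_0^s\dd u\int_t^1\dd v\,(1-\theta)+\int_s^1\dd u\int_0^t\dd v\,\theta .
\end{equation}
To see this, add $st=\int_0^s\dd u\int_0^t\dd v\,[(1-\theta)+\theta]$ to both sides. Each becomes $H_g(s)+H_f(t)$. The next lemma is the integral of \eqref{eq:rect} over space.

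\begin{lemma}\label{lem:rep}
Let $\theta$ be a weight with $A_\theta\ge0$. For every interpolating pair $f,g$,
\begin{equation}\label{eq:rep}
\cW(f,g)\ \ge\ \int_{(0,1)}\dd X_g(u)\,A_\theta(u)+\iint\dd u\,\dd v\,\big[V(\Delta)-\theta\Delta\big],
\end{equation}
with equality if $f$ and $g$ are monotonic. Both integrands are non-negative.
\end{lemma}

\begin{IEEEproof}
Put $\sigma=\one{g(x)>u}-\one{f(x+z)>v}$. The quantity $\sigma_+-\theta\sigma$ equals $1-\theta$, $0$ or $\theta$ according as $\sigma$ is $1$, $0$ or $-1$. It is therefore non-negative, and \eqref{eq:rect} reads
\[
\phi\big(g(x),f(x+z)\big)=A_\theta(g(x))+\iint\dd u\,\dd v\,(\sigma_+-\theta\sigma).
\]
Insert this in \eqref{eq:double}. We have $A_\theta(0)=0$, and $A_\theta(1)=\phi(1,1)=0$ by \eqref{eq:rect}, so \eqref{eq:push} turns the first term into the first term of \eqref{eq:rep}.

In the second term, Tonelli's theorem lets us integrate over $x$ first. The definition of $X_f$ and $X_g$ gives $\int_\R\dd x\,\sigma=\Delta-z$. Hence
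\begin{equation}\label{eq:sign}
\int_\R\dd x\,(\sigma_+-\theta\sigma)\ \ge\ (\Delta-z)_+-\theta\,(\Delta-z),
\end{equation}
with equality exactly when $\sigma\ge0$ for almost all $x$ or $\sigma\le0$ for almost all $x$. This is so for monotonic profiles, since $\sigma$ is then the difference of the indicators of two nested half-lines. The right side of \eqref{eq:sign} is non-negative, and its integral against $w(z)\,\dd z$ is $V(\Delta)-\theta\Delta$.
\end{IEEEproof}

We will use two weights. The first is the indicator of the region above the graph of $h_f$.

\begin{lemma}\label{lem:star}
The function $\theta_*(u,v)=\one{v>h_f(u)}$ is a weight, and $A_{\theta_*}\ge0$.
\end{lemma}

\begin{IEEEproof}
We have $\int_0^1\dd u\,\theta_*=|\{u:h_f(u)<v\}|=h_f^{-1}(v)$ for almost every $v$. For $t=h_f(s)$, both integrals in \eqref{eq:rect} vanish because $h_f$ is non-decreasing. Thus $A_{\theta_*}(s)=\phi(s,h_f(s))$, which is non-negative by the PGC.
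\end{IEEEproof}

The remainder $A_{\theta_*}(s)=\int_0^s\dd u\,(h_g^{-1}(u)-h_f(u))$ is the signed area between the two EXIT curves. Taking $f=g=\one{x>0}$ in \eqref{eq:rep} gives $\cW=V(0)$, so the infimum of $\cW$ over monotonic pairs is finite.

\begin{example}
For the $(3,6)$ ensemble and monotonic $f,g$, the formula with weight $\theta_*$ is
\[
\cW(f,g)=\int_{(0,1)}\dd g^{-1}(u)\,A_{\theta_*}(u)
+\iint_{v<u^2}\dd u\,\dd v\,V(\Delta)+\iint_{v>u^2}\dd u\,\dd v\,V(-\Delta).
\]
\end{example}

\section{Rearrangements and Existence of Minimizers}\label{sec:rearr}

\begin{proposition}\label{prop:rearr}
Every interpolating pair satisfies $\cW(f,g)\ge\cW(\bar f,\bar g)$.
\end{proposition}

\begin{IEEEproof}
Take $\theta=\theta_*$. The right side of \eqref{eq:rep} depends only on $X_f$ and $X_g$, so by the equality case it is $\cW(\bar f,\bar g)$.
\end{IEEEproof}

A pair that minimizes $\cW$ among monotonic pairs therefore minimizes it among all interpolating pairs. We simply call it a monotonic minimizer.

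\begin{proposition}\label{prop:exist}
Under the SPGC, a monotonic minimizer exists.
\end{proposition}

\begin{IEEEproof}
Take a minimizing sequence of monotonic pairs $f_n,g_n$, each translated so that $f_n(-1)\le\frac12\le f_n(1)$. By Helly's selection theorem, a subsequence converges pointwise to non-decreasing functions $f,g$. By Fatou's lemma, the right side of \eqref{eq:double} for $f,g$ is at most $\inf\cW<\infty$. Its inner integral tends to $\phi(g(\pm\infty),f(\pm\infty))$ as $x\to\pm\infty$, so these two numbers are zero. Since $f(-\infty)\le\frac12\le f(+\infty)$, the SPGC forces $f$ and $g$ to be interpolating.
\end{IEEEproof}

\section{Displacement Convexity}\label{sec:convex}

\begin{proposition}\label{prop:convex}
For monotonic pairs $f_0,g_0$ and $f_1,g_1$ and every $\lambda\in[0,1]$,
\[
\cW(f_\lambda,g_\lambda)\le(1-\lambda)\cW(f_0,g_0)+\lambda\cW(f_1,g_1).
\]
\end{proposition}

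\begin{IEEEproof}
By Lemmas~\ref{lem:rep} and~\ref{lem:star},
\[
\cW(f_\lambda,g_\lambda)=\int_{(0,1)}\dd g_\lambda^{-1}(u)\,A_{\theta_*}(u)
+\iint\dd u\,\dd v\,\big[V(\Delta_\lambda)-\theta_*\Delta_\lambda\big].
\]
The measure in the first term is $(1-\lambda)\,\dd g_0^{-1}+\lambda\,\dd g_1^{-1}$. The second integrand is a convex function of $\Delta_\lambda=(1-\lambda)\Delta_0+\lambda\Delta_1$. All integrands are non-negative, so the inequality follows whether or not the integrals are finite.
\end{IEEEproof}

\section{Fixed Points and Minimizers}\label{sec:min}

The second weight is supplied by a fixed point: in terms of inverse profiles, the DE equations prescribe the two marginals of $\Omega(\Delta)$.

For monotonic $p$, the layer cake formula $p=\int_0^1\dd u\,\one{p>u}$ gives
\begin{equation}\label{eq:conv}
p^w(x)=\int_0^1\dd u\,\Omega\big(x-p^{-1}(u)\big),
\end{equation}
so $p^w$ is continuous and non-decreasing. Suppose that $f,g$ are monotonic and that $f(y)\veq h_f(g^w(y))$ for almost every $y$. Letting $y$ tend to $x$ from each side, we get
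\begin{equation}\label{eq:closed}
h_f(g^w(x)-)\le f(x-)\le f(x+)\le h_f(g^w(x)+)\qquad\text{for every }x.
\end{equation}
In particular, a monotonic pair that satisfies \eqref{eq:DE} almost everywhere is a CFP.

\begin{lemma}\label{lem:cfp}
If $f_0,g_0$ is a monotonic CFP, then $\Omega(\Delta_0)$ is a weight with remainder zero. Moreover $\cW(f_0,g_0)<\infty$, and every monotonic pair $f_1,g_1$ satisfies
\begin{equation}\label{eq:breg}
\cW(f_1,g_1)-\cW(f_0,g_0)=\iint\dd u\,\dd v\,\big[V(\Delta_1)-V(\Delta_0)-V'(\Delta_0)(\Delta_1-\Delta_0)\big].
\end{equation}
\end{lemma}

\begin{IEEEproof}
At $x=f_0^{-1}(v)$ we have $f_0(x-)\le v\le f_0(x+)$, so \eqref{eq:closed} gives $v\veq h_f(g_0^w(x))$. Thus $g_0^w(f_0^{-1}(v))=h_f^{-1}(v)$ for almost every $v$. By symmetry, $f_0^w(g_0^{-1}(u))=h_g^{-1}(u)$ for almost every $u$. By \eqref{eq:conv}, these two equations are
\[
\int_0^1\dd u\,\Omega(\Delta_0)=h_f^{-1}(v),\qquad
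\int_0^1\dd v\,\big(1-\Omega(\Delta_0)\big)=h_g^{-1}(u),
\]
which is the first assertion. Lemma~\ref{lem:rep} now gives
\[
\cW(f_i,g_i)=\iint\dd u\,\dd v\,\big[V(\Delta_i)-\Omega(\Delta_0)\Delta_i\big],\qquad i=0,1.
\]
For $i=0$ the integrand is $-\int_{-\infty}^{\Delta_0}\dd z\,z\,w(z)\le C_w$. So $\cW(f_0,g_0)$ is finite, and subtraction gives \eqref{eq:breg}.
\end{IEEEproof}

\begin{proposition}\label{prop:min}
A monotonic pair minimizes $\cW$ if and only if it is a CFP.
\end{proposition}

\begin{IEEEproof}
The integrand in \eqref{eq:breg}, the Bregman divergence of $V$, is non-negative because $V$ lies above its tangents. Hence a monotonic CFP is a minimizer.

Conversely, let $f,g$ be a monotonic minimizer. The natural competitor to $g$ is $\hat g=h_g\circ f^w$, but it need not be interpolating if $h_g$ jumps at $0$ or $1$. We use instead
\[
g_n(x)=\operatorname{median}\{g(x-n),\,\hat g(x),\,g(x+n)\},\qquad n=1,2,\dots
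\]
Each $g_n$ is monotonic, $g_n(x)$ lies between $g(x)$ and $\hat g(x)$, and $g_n\to\hat g$ pointwise. By \eqref{eq:argmin}, $\hat g(x)$ minimizes the convex function $\phi(\cdot,f^w(x))$. Therefore
\[
\phi(g(x),f^w(x))-\phi(g_n(x),f^w(x))\ge0\qquad\text{for all }x.
\]
Since $\cW(f,g)$ is finite, \eqref{eq:Wdef} shows that the left side integrates to $\cW(f,g)-\cW(f,g_n)\le0$. So it vanishes almost everywhere. Letting $n\to\infty$, we see that $g(x)$ also minimizes $\phi(\cdot,f^w(x))$, that is, $g(x)\veq h_g(f^w(x))$, for almost every $x$. The other relation in \eqref{eq:DE} follows by symmetry.
\end{IEEEproof}

\section{Unicity of Minimizer}\label{sec:unique}

Under the interval support condition, $V$ is strictly convex on $(-W,W)$. To exploit this in \eqref{eq:breg}, we need $|\Delta|<W$ for sufficiently many pairs of levels.

\begin{lemma}\label{lem:box}
Assume the SPGC and the interval support condition, and let $f,g$ be a monotonic CFP. For every $t\in(0,1)$ there are non-empty open intervals $I,J\subset(0,1)$ with $t\in J$ such that $|\Delta|<W$ on $I\times J$. The same holds with $t\in I$ in place of $t\in J$.
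\end{lemma}

\begin{IEEEproof}
The function $\Delta(u,v)$ is non-increasing in $u$, and non-decreasing and right-continuous in $v$. Let $s=|\{u:\Delta(u,t)\ge W\}|$, and apply \eqref{eq:rect} with the weight $\Omega(\Delta)$, whose remainder is zero. The first integral vanishes, because $\Delta\ge W$ for $u<s$, $v>t$. As $\phi(s,t)>0$, the second does not vanish. Hence $\Delta(u_1,v_1)>-W$ for some $u_1>s$ and $v_1<t$.

Choose $u_2\in(s,u_1)$. Then $\Delta(u_2,t)<W$, so $\Delta(u_2,v_2)<W$ for some $v_2>t$. Take $I=(u_2,u_1)$ and $J=(v_1,v_2)$. The last assertion follows by symmetry.
\end{IEEEproof}

\begin{proposition}\label{prop:unique}
Assume the SPGC and the interval support condition. If $f_0,g_0$ and $f_1,g_1$ are monotonic CFPs, there is $m\in\R$ such that $f_1(x)=f_0(x+m)$ and $g_1(x)=g_0(x+m)$ for almost every $x$.
\end{proposition}

\begin{IEEEproof}
Both pairs are minimizers, so the integrand in \eqref{eq:breg} vanishes almost everywhere. The tangent to $V$ at a point of $(-W,W)$ meets the graph of $V$ only at that point. Hence $\Delta_1=\Delta_0$ almost everywhere on $\{|\Delta_0|<W\}$. In terms of the right-continuous functions $\alpha=f_0^{-1}-f_1^{-1}$ and $\beta=g_0^{-1}-g_1^{-1}$, this says that $\alpha(v)=\beta(u)$ almost everywhere on that set.

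For each rectangle $I\times J$ given by Lemma~\ref{lem:box} for $f_0,g_0$, it follows that $\alpha$ on $J$ and $\beta$ on $I$ equal one and the same constant. So $\alpha$ and $\beta$ are locally constant on $(0,1)$, hence constant, and they have a common value $m$.
\end{IEEEproof}

\section{Conclusion}

Displacement convexity, the minimality of fixed points and their unicity all follow from \eqref{eq:rep}. Convexity uses the weight $\one{v>h_f(u)}$, whose remainder is non-negative by the gap condition. Minimality and unicity use the weight $\Omega(\Delta_0)$, whose remainder vanishes by the DE equations. The argument is for the continuum model. We have not addressed the spatially discrete model, which is the other open problem raised in \cite{EMRU}.

\appendix

Throughout the appendix we assume the SPGC and the interval support condition.

\subsection{Consistent fixed points are fixed points}

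For completeness we also derive \cite[Lemma~VII.5]{EMRU}, which matters only for discontinuous update functions.

\medskip
\noindent{\it Lemma A.1:} Every monotonic CFP $f,g$ is an FP.

\begin{IEEEproof}
The equality $f(x)=h_f(g^w(x))$ can fail only if $g^w(x)$ is one of the countably many discontinuity points of $h_f$. Since $g^w$ is non-decreasing, it is enough to prove the equality on each bounded interval $(x_1,x_2)$ on which $g^w$ is constant.

By \eqref{eq:conv} and right-continuity, $g^{-1}$ then takes no value in $(x_1-W,x_2+W)$. In particular $W<\infty$. By Lemma~\ref{lem:box}, no jump of $g^{-1}$ exceeds $2W$, so all values of $g^{-1}$ lie on one side of that interval. If $g^{-1}\ge x_2+W$, then Lemma~\ref{lem:box} gives $f^{-1}>x_2$, and $f=g^w=0$ on $(x_1,x_2)$. If $g^{-1}\le x_1-W$, then likewise $f=g^w=1$ there. In both cases $f=h_f\circ g^w$ on $(x_1,x_2)$. The equation for $g$ follows by symmetry.
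\end{IEEEproof}

\subsection{All minimizers are monotonic}

The conclusion of \cite{EMRU} leaves open whether a minimizer can fail to be monotonic. The equality case of \eqref{eq:sign} excludes this. Together with Propositions~\ref{prop:exist}, \ref{prop:min} and~\ref{prop:unique}, it shows that $\cW$ has exactly one minimizer among all interpolating pairs, up to translation and null sets.

\medskip
\noindent{\it Proposition A.2:} If an interpolating pair $f,g$ minimizes $\cW$, then $f=\bar f$ and $g=\bar g$ almost everywhere.

\begin{IEEEproof}
By Propositions~\ref{prop:rearr} and~\ref{prop:min}, $\cW(f,g)=\cW(\bar f,\bar g)<\infty$ and $\bar f,\bar g$ is a CFP. The two pairs have the same function $\Delta$. Thus \eqref{eq:rep} with weight $\theta_*$ is an equality between finite numbers. For almost every $(u,v)$, equality must then hold in \eqref{eq:sign} for almost every $z\in(-W,W)$. This means that $\sigma$ has a single sign, that of its integral $\Delta-z$.

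Fix such a point $(u,v)$ with $|\Delta|<W$, and let $0<\epsilon<W-|\Delta|$. Choose $z\in(\Delta-\epsilon,\Delta)$ such that equality holds for both $z$ and $z+\epsilon$. Then, for almost every $x$,
\[
\one{f(x+z)>v}\le\one{g(x)>u}\le\one{f(x+z+\epsilon)>v}.
\]
So $\one{f(x)>v}\le\one{f(x+\epsilon)>v}$ almost everywhere, for each small $\epsilon>0$. Every mollification of $\one{f>v}$ is therefore non-decreasing, and $\{f>v\}$ is a half-line up to a null set. By the definition of $X_f$, this half-line is $(X_f(v),\infty)$.

By Lemma~\ref{lem:box} and Fubini's theorem, almost every $v$ admits such a $u$. Integrating over $v$ gives $f=\bar f$ almost everywhere, and $g=\bar g$ follows by symmetry.
\end{IEEEproof}

\end{document}
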